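\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\renewcommand{\phi}{\varphi}
\renewcommand{\L}{\Lambda}

\title{Universal Gabor Windows and a Converse to the Density Theorem in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gabor frame with $N$ windows over a set $\L \subset \R^{2d}$ can exist only if $N \geq 1/D^-(\L)$. We prove an asymptotically sharp converse in every dimension. A generic $N$-tuple of Schwartz functions generates a frame simultaneously over all uniformly discrete sets with $N > (1+\eps)/D^-(\L) + C(d,\eps)$. In particular there are finitely many windows for which density greater than one is enough, as it is for the Gaussian when $d=1$. No periodicity, repetitivity or finite local complexity is assumed.
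\end{abstract}

\section{Introduction}

The density theorem is the basic restriction on Gabor frames. In the form due to Ramanathan and Steger \cite{RS} and Christensen, Deng and Heil \cite{CDH}, it says that if the time-frequency shifts of $g_1, \dots, g_N$ along $\L \subset \R^{2d}$ form a frame for $L^2(\R^d)$, then the lower Beurling density satisfies $N D^-(\L) \geq 1$. When $d=1$ there is a strong converse. Lyubarskii \cite{Lyu} and Seip and Wallst\'en \cite{SW} proved that the Gaussian generates a frame over every uniformly discrete set with $D^-(\L)>1$. By a theorem of Brekke and Seip \cite{BS}, the first $N$ Hermite functions do so when $ND^-(\L)>1$.

These results rest on counting zeros of entire functions of one variable, and they fail for $d \geq 2$. Given finitely many Hermite functions, take a very sparse lattice in the first time-frequency plane and a very fine lattice in the others. The product can have any density we like, and it gives no frame. This leaves the following form of the converse problem.

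\begin{question}
\label{q}
Let $d \geq 2$. Is the number of windows needed for a frame over a uniformly discrete set controlled by its density? If so, can one choose the same windows for all sets of that density?
\end{question}

Much is known about the first part when $\L$ is a lattice. Bekka \cite{Bek} showed that a window in $L^2$ exists at every density $\geq 1$. Schwartz windows were obtained from Rieffel's modules \cite{Rief} by Jakobsen and Luef \cite{JL} and by Enstad, Thiel and Vilalta \cite{ETV}, who also bound the number of such windows for any lattice. On the other hand, some lattices of density greater than one have no single Schwartz window \cite{DLT}, \cite{CP}.

Without a group structure, the general sufficient conditions ask that the holes of $\L$ be small \cite{GOCR}. Kreisel \cite{Kre} obtained multiwindow frames over any quasicrystal by filling the holes with translates of $\L$, so his number of windows grows with the size of the holes. The closest result we know is that of Liu, Ma and Zheng \cite{LMZ}. They show that a repetitive aperiodic Delone set of finite local complexity with $D^-(\L)>1$ can be cut into finitely many pieces, each with its own window, so as to give a frame. The windows depend on $\L$, and their theorem does not bound the number of pieces.

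We answer both parts of Question \ref{q}, with an asymptotically sharp dependence on the density.

\begin{theorem}
\label{main}
For every $d \geq 1$ and $\eps>0$ there is a constant $C(d,\eps)$ with the following property. For each $N$ there is a dense $G_\delta$ set of tuples $(g_1, \dots, g_N) \in \mathcal{S}(\R^d)^N$ such that $\mathcal{G}(g_1, \dots, g_N, \L)$ is a frame for $L^2(\R^d)$ for every uniformly discrete $\L \subset \R^{2d}$ satisfying
$$N > \frac{1+\eps}{D^-(\L)} + C(d,\eps).$$
\end{theorem}

\noindent The lattices of \cite{DLT} show that the additive constant cannot be omitted when $d \geq 2$. To compare with dimension one, let $\delta_d(N)$ be the infimum of those $\delta$ for which some $N$ Schwartz windows generate a frame over all uniformly discrete sets with $D^-(\L)>\delta$. Then $\delta_1(N)=1/N$. For $d \geq 2$ it was not known, as far as we are aware, whether $\delta_d(N)$ is ever finite. Theorem \ref{main} and the density theorem give:

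\begin{corollary}
In every dimension, $N\delta_d(N) \to 1$ as $N \to \infty$.
\end{corollary}

As in \cite{Kre}, we consider frames over a whole hull at once. There the hull is that of a quasicrystal, and the windows become constant sections which generate a projective module $\mathcal{H}_\L$ of dimension $1/\mathrm{Dens}(\L)$. An ordinary vector bundle is generated by any generic family of sections, once their number exceeds the rank by an amount depending on the base. We carry out an analogous general position argument for windows, over a hull large enough to contain all sets with given separation and density bounds. Since windows which give frames over the hull generate $\mathcal{H}_\L$ (\cite{Kre}, Section 3.3), we obtain in particular:

\begin{corollary}
Let $\L$ be a quasicrystal and $N > (1+\eps)\dim \mathcal{H}_\L + C(d,\eps)$. Then $\mathcal{H}_\L$ is generated by $N$ transversally constant sections, which can be chosen independently of $\L$.
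\end{corollary}

To see where the difficulty lies, let $f$ be a distribution and $g$ a random window. The equations $\langle f, \pi(\lambda) g\rangle = 0$ for $\lambda \in \L$ impose as many conditions on $g$ as the rank $s$ of the family $\{\pi(\lambda)^* f\}$. This rank can be very small; it is one for the Dirac comb and $\L=\Z^{2d}$. We will show, in terms of covering numbers, that the distributions of rank $s$ depend on at most $((1+\eps)/D^- + C)s$ parameters, even when the point set is allowed to vary. The $Ns$ conditions coming from $N$ windows then rule all of them out.

Section \ref{prelim} collects the background. In Section \ref{weighted} we prove the trace estimates through which the dimension $1/D^-$ enters. Section \ref{count} contains the parameter count, and Section \ref{generic} deduces Theorem \ref{main}. Several of the ideas are borrowed. The use of weak limits is Beurling's, in the form given in \cite{GOCR}. Linearizing a rank condition goes back to Flanders \cite{Fla}. Balancing covering numbers against small ball probabilities, one level of structure at a time, is modeled on Rudelson and Vershynin \cite{RV}, and our subsampling is Rudelson's \cite{Rud}. Moving points are handled by Yomdin's approach to Sard's theorem \cite{Yom}, as presented by Donaldson \cite{Don}.

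\section{Preliminaries}
\label{prelim}

\subsection{Spaces of Point Sets}

We write $n=2d$, and all cubes have sides parallel to the axes. A set $\L \subset \R^n$ is \textbf{$r$-separated} if distinct points are at distance at least $r$, and \textbf{uniformly discrete} if this holds for some $r>0$. Its \textbf{lower Beurling density} is
$$D^-(\L) = \liminf_{R \to \infty} \inf_{z \in \R^n} \frac{\#(\L \cap (z+[0,R]^n))}{R^n}.$$
The $r$-separated sets form a compact metrizable space under weak (Chabauty--Fell) convergence. If $T_k \to T$, then each point of $T$ is a limit of points of $T_k$.

\begin{definition}
Let $r>0$, and let $R \geq 2$ and $q \geq 1$ be integers. Put $\beta = R^n/q$.
\begin{enumerate}
\item The \textbf{universal hull} $\Omega(r,R,q)$ consists of the $r$-separated sets having at least $q$ points in every closed cube of side $R-1$.
\item The family $\mathcal{K}(r,R,q)$ consists of the $r$-separated sets having exactly $q$ points in every \textbf{grid cube} $R(k+[0,1)^n)$, $k \in \Z^n$.
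\end{enumerate}
\end{definition}

\noindent The space $\Omega(r,R,q)$ is compact and translation invariant, and each of its elements contains an element of $\mathcal{K}(r,R,q)$. A uniformly discrete set with $D^-(\L)>0$ lies in some $\Omega(r,R,q)$ with $r$ rational and $\beta$ as close to $1/D^-(\L)$ as we wish.

\subsection{Time-Frequency Analysis}

We follow \cite{Gro}. For $z=(x,\omega)$ let $\pi(z)g(t) = e^{2\pi i \omega \cdot t} g(t-x)$. The \textbf{Gabor system} $\mathcal{G}(g_1, \dots, g_N, \L)$ is the family of all $\pi(\lambda)g_i$ with $\lambda \in \L$. It is a \textbf{frame} if $\sum_{i,\lambda} |\langle f, \pi(\lambda)g_i\rangle|^2$ is comparable to $\|f\|_2^2$ on $L^2(\R^d)$.

Let $\phi(t) = 2^{d/4}e^{-\pi|t|^2}$ and $Vf(z) = \langle f, \pi(z)\phi\rangle$, so that $|V\phi(z)| = e^{-\pi|z|^2/2}$. The \textbf{modulation space} $M^p$ consists of the tempered distributions with $\|f\|_{M^p} = \|Vf\|_p<\infty$. The space $M^\infty$ is the dual of $M^1$, with
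\begin{equation}
\label{moyal}
\langle f, g\rangle = \int Vf \, \overline{Vg}.
\end{equation}
The shifts $\pi(z)$ are isometries of each $M^p$ and act strongly continuously on $M^1$. We use the following case of a theorem on time-frequency molecules.

\begin{theorem}[\cite{GOCR}, Theorem 3.2]
\label{gocr}
Let $T$ be uniformly discrete and $g_1, \dots, g_N \in M^1$. Suppose that for some $c>0$
\begin{equation}
\label{lower}
\sup_{i, \, \lambda \in T} |\langle f, \pi(\lambda)g_i\rangle| \geq c\|f\|_{M^\infty} \quad \text{for all } f \in M^\infty.
\end{equation}
Then $\mathcal{G}(g_1, \dots, g_N, T)$ is a frame for $L^2(\R^d)$.
\end{theorem}

Call $(g_1, \dots, g_N)$ \textbf{total on $T$} if no nonzero $f \in M^\infty$ is orthogonal to all $\pi(\lambda)g_i$ with $\lambda \in T$.

\begin{lemma}
\label{hull}
The tuples which are total on every $T \in \Omega(r,R,q)$ form an open subset of $(M^1)^N$. Each of them generates a frame over every such $T$.
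\end{lemma}

\begin{proof}
We show that such a tuple satisfies \eqref{lower} with $c$ independent of $T$. This condition survives small perturbations in $M^1$, and Theorem \ref{gocr} gives the frame property.

Otherwise there are $T_k$ in the hull and unit vectors $f_k \in M^\infty$ for which the left side of \eqref{lower} tends to zero. Shifting $f_k$ and $T_k$ together, we may assume $|Vf_k(0)| \geq 1/2$. Along a subsequence $T_k \to T$ and $f_k \to f$ weak-$*$, with $f \neq 0$. If $\lambda_k \in T_k$ tends to $\lambda \in T$, then $\pi(\lambda_k)g_i \to \pi(\lambda)g_i$ in $M^1$. Hence $\langle f, \pi(\lambda)g_i\rangle=0$ for all $i$ and $\lambda \in T$, a contradiction.
\end{proof}

\subsection{Four Standard Estimates}

For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We also use
$$\|X\|_{(k)} = \sup_{\operatorname{rank} P \leq k} \|PX\|_2 = \sup\{|\langle X,Y\rangle| : \operatorname{rank} Y \leq k, \ \|Y\|_2 \leq 1\},$$
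where $P$ runs over orthogonal projections. Note that $\|X\|_{(k)}^2 \leq \sqrt{k}\,\|XX^*\|_2$. In the following statements $c$ is an absolute constant.

\medskip
\noindent\textbf{Noncommutative Khintchine inequality} \cite{LP}. Let $Y_k$ be operators between two Hilbert spaces with $\sum \|Y_k\|_2^2<\infty$, and suppose $\|\sum Y_kY_k^*\|$ and $\|\sum Y_k^*Y_k\|$ are at most $\sigma^2$. If the $\xi_k$ are independent signs or standard complex Gaussians, then
\begin{equation}
\label{nck}
\EE\Big\|\sum \xi_kY_k\Big\| \leq c\,\sigma \Big(\log\Big(2+\sigma^{-2}\sum\|Y_k\|_2^2\Big)\Big)^{1/2}.
\end{equation}
This is the inequality in the Schatten class $S_p$, whose constant is $O(\sqrt p)$, with $p$ equal to $2$ plus the logarithm shown.

\medskip
\noindent\textbf{Sudakov's inequality} (\cite{LT}, Theorem 3.18). Let $\mathcal{Y}$ be a subset of a Hilbert space with orthonormal basis $(e_k)$. If its Gaussian width $\EE \sup_{y \in \mathcal{Y}} |\sum \xi_k \langle e_k, y\rangle|$ is at most $w$, then $\mathcal{Y}$ is covered by at most $\exp(cw^2/\eta^2)$ sets of diameter $\eta$.

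\medskip
\noindent\textbf{The large sieve.} If $T \subset \R^n$ is finite and $r$-separated, and $D$ is a cube of side $h$, then
\begin{equation}
\label{sieve}
\int_D \Big|\sum_{\lambda \in T} c_\lambda e^{2\pi i \lambda \cdot y}\Big|^2 dy \leq (h+\sqrt{n}/r)^n \sum |c_\lambda|^2.
\end{equation}
This follows on majorizing $1_D$ by a tensor product of Selberg's majorants \cite{Vaa}.

\medskip
\noindent\textbf{Sublevel sets of polynomials} (\cite{Don}, Proposition 29). There are constants $c_n, \nu_n$ with the following property. Let $P$ be a real polynomial on $\R^n$ of degree at most $k$, where $k \geq 1$. Then $\{|z| \leq 1, \ P(z) \leq 1\}$ is a union of at most $c_nk^{\nu_n}$ pieces, such that any two points of one piece are joined in $\{|z| \leq 1, \ P(z) \leq 2\}$ by a path of length at most $c_nk^{\nu_n}$.

\section{The Weighted Analysis Map}
\label{weighted}

Fix $0<\eps \leq 1/100$ and $(r,R,q)$, and write $\mathcal{K} = \mathcal{K}(r,R,q)$. \emph{The letter $C$ denotes constants depending only on $d$ and $\eps$.}

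\subsection{Choice of Weights}

We need to localize both the point set and the window. Sharp cutoffs create boundary effects which are too large, so we use exponential weights with polynomial corrections. For $a \geq 3$ and $x,y \in \R$ put
$$w_1(x) = (1+|x|/a)^a e^{-|x|}, \qquad w_2(y) = (1+|y|)e^{-|y|},$$
$$K_0(x,y) = \frac{w_1(x)w_2(y)}{(w_1*w_2)(x+y)}.$$
The functions $w_1$ and $w_2$ are at most $1$ and decrease away from the origin. The logarithms of $w_1$, $w_2$ and $w_1*w_2$ are $1$-Lipschitz. Splitting the convolution integral at $0$ and $x$ shows that $(w_1*w_2)(x)$ is comparable to $(1+|x|)^{a+2}e^{-|x|}$, with constants depending on $a$.

\begin{lemma}
\label{weights}
We have $K_0(x,y) \leq c_a (1+|y|)(1+|x|+|y|)^{-2}$, and
$$\limsup_{a \to \infty}\, \sup_x \int K_0(x,y)\,dy \leq 1.$$
\end{lemma}

\begin{proof}
Let $v = |x|+|y|-|x+y|$. Then
$$K_0(x,y) \leq c_a \frac{(1+|x|)^a(1+|y|)e^{-v}}{(1+|x+y|)^{a+2}},$$
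and $1+|x|+|y| \leq (1+v)(1+|x+y|)$. This gives the first claim.

For the second, assume $x \geq 0$ and put $\eta = a/(a+x)$. Define $\vartheta$ by
$$w_1(x+t) = w_1(x)e^{-(1-\eta)t}e^{-\vartheta(t)}.$$
Then $\vartheta(0)=\vartheta'(0)=0$ and $\vartheta''(t) = a(a+|x+t|)^{-2}$. Let $m$ be the probability density proportional to $w_2(y)e^{(1-\eta)y}$. Its normalizing constant lies between $\eta^{-2}$ and $4\eta^{-2}$, so
$$m(y) \leq \eta(1+\eta|y|)e^{-\eta|y|}, \qquad \int_0^{1/\eta} m \geq \frac{1}{8e}.$$
Substituting into the convolution gives
$$K_0(x,y) = m(y) \Big/ \int m(y')e^{-\vartheta(y-y')}dy'.$$
Fix $Y \geq 1$, let $a \geq 4Y$, and consider three ranges of $y$.

For $|t| \leq 2Y/\eta$ we have $\vartheta''(t) \leq 4\eta^2/a$, and hence $\vartheta(t) \leq 8Y^2/a$. So the range $|y| \leq Y/\eta$ contributes at most $e^{8Y^2/a}$, as we see by restricting $y'$ to the same range.

For $y>Y/\eta$, restrict $y'$ to $[0,1/\eta]$, where $\vartheta(y-y') \leq \vartheta(y)$. Since $e^{\vartheta(y)} = e^{\eta y}(1+\eta y/a)^{-a}$, we get $K_0(x,y) \leq 8e\,\eta(1+\eta y)(1+\eta y/3)^{-3}$.

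For $y<-Y/\eta$, we use $w_1(x+y) \geq w_1(x)w_1(y)$, which holds because $x$ and $y$ have opposite signs. Also $w_1 \leq c\,(w_1*w_2)$ with $c$ absolute. Thus $K_0(x,y) \leq c(1+|y|)(1+|y|/3)^{-3}$.

The last two ranges contribute at most an absolute constant times $1/Y$. Let $a \to \infty$ and then $Y \to \infty$.
\end{proof}

Fix $a = a(d,\eps)$ so that $(\sup_x \int K_0 \,dy)^n \leq 1+\eps$. Let $S$ be a large multiple of $R$, to be chosen in Proposition \ref{trace}, and define on $\R^n$
$$\rho(z) = \prod_j w_1(z_j/S), \qquad \tau(y) = \prod_j w_2(y_j/S), \qquad \kappa = \beta^{-1}\rho*\tau.$$
The logarithms of these weights are $\sqrt n/S$-Lipschitz. By Lemma \ref{weights}, the kernel $K(z,y) = \rho(z)\tau(y)/\kappa(z+y)$ satisfies
\begin{equation}
\label{kernel}
\int K\,dy \leq (1+\eps)\beta, \qquad \int K\,dz \leq C\beta, \qquad K(z,y) \leq \frac{C\beta}{\prod_j (S+|z_j|)}.
\end{equation}
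Let $H$ be the completion of $M^\infty$ in the Hilbert norm $\|f\|_H^2 = \int \kappa|Vf|^2$.

\subsection{Trace Estimates}

From now on $u$ is a large power of $2$, and we work to precision $e^{-u}$. We write $X \preceq Y$ if $X \leq u^cY$ for all large $u$, and $\tO(Y)$ stands for a vector or operator of norm $\preceq Y$. The exponent $c$, the threshold for $u$, and the symbols $O$ and $o$ may depend on $d,\eps,r,R,q$. They never depend on the point set or on the distribution. Put
$$I = [-4uS,4uS]^n, \qquad Q = [-8uS,8uS)^n, \qquad E = L^2(3I),$$
and let $\mathfrak{t}(f)^2 = \int_{\R^n \setminus I}\kappa|Vf|^2$. Then $\mathfrak{t}(f) \preceq e^{-2u}\|f\|_{M^\infty}$.

We can write $\partial_j\pi(z) = \pi(z)(X_j + l_j(z))$, where each $X_j$ is one of the operators $-\partial/\partial t_k$ or $2\pi i t_k$, and $l_j$ is a scalar linear function. Let $X_0$ be the identity, and define $U_j(z)f \in E$ by
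$$U_j(z)f(y) = \tau(y)^{1/2}\langle f, \pi(z)X_j\pi(y)\phi\rangle.$$
We abbreviate $U_0$ to $U$. Thus $\partial_jU(z) = U_j(z) + \overline{l_j(z)}\,U(z)$.

Let $y \in 3I$ and let $z$ be within distance $1$ of $Q$. The function $\pi(z)X_j\pi(y)\phi$ and its first derivatives in $z$ have the form $\pi(z+y)(P\phi)$, where $P$ is a polynomial of degree at most $2$ with coefficients $\preceq 1$. By \eqref{moyal}, their pairings with $f$ are $\preceq (|Vf|*e^{-|\cdot|^2})(z+y)$. This convolution is bounded on $L^2(\kappa)$ and $L^2(\tau)$, and $K$ is bounded. Hence, for $|\alpha| \leq 1$,
\begin{equation}
\label{bounds}
\rho(z)^{1/2}\|\partial^\alpha U_j(z)f\| \preceq \|f\|_H, \qquad \|U_j(0)f\| \preceq \|\tau^{1/2}Vf\|_{L^2(\R^n)}.
\end{equation}

For $\Gamma \in \mathcal{K}$ and $f \in H$, let $M_f : \ell^2(\Gamma \cap Q) \to E$ be the operator whose columns are $\rho(\lambda)^{1/2}U(\lambda)f$. It depends linearly on $f$.

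\begin{proposition}
\label{trace}
We can choose $S$ so that the following hold for all large $u$, all $\Gamma \in \mathcal{K}$ and every orthonormal family $(e_k)$ in $H$.
\begin{enumerate}
\item[(a)] $(1-2\eps)\|f\|_H^2 - \mathfrak{t}(f)^2 \leq \|M_f\|_2^2 \leq (1+\eps)\|f\|_H^2$.
\item[(b)] $\|\sum_k M_{e_k}M_{e_k}^*\| \leq C$.
\item[(c)] $\|\sum_k M_{e_k}^*M_{e_k}\| \leq (1+2\eps)\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to a factor of modulus one, $U(\lambda)f(y) = \tau(y)^{1/2}Vf(\lambda+y)$. Therefore
$$\|M_f\|_2^2 = \int |Vf(x)|^2 \sum_{\lambda \in \Gamma \cap Q, \ x-\lambda \in 3I} \rho(\lambda)\tau(x-\lambda)\,dx.$$
For large $S$ the weights are almost constant on grid cubes, so the sum over all of $\Gamma$ lies between $(1-\eps)\kappa(x)$ and $(1+\eps)\kappa(x)$. For $x \in I$ the condition $x-\lambda \in 3I$ follows from $\lambda \in Q$, and the terms with $\lambda \notin Q$ add up to $o(1)\kappa(x)$ by exponential decay. This proves (a).

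The operator in (b) is at most $\sum_\lambda \rho(\lambda)U(\lambda)U(\lambda)^*$. Now $\rho(\lambda)^{1/2}U(\lambda)$ is the restriction of a weighted translation defined on all of $L^2(\kappa)$. So each term is at most multiplication by $K(\lambda,y)$, and $\sum_\lambda K(\lambda,y) \leq C$ by \eqref{kernel}.

For (c), take $c \in \ell^2(\Gamma \cap Q)$ and put $\psi_y = \sum_\lambda \overline{c_\lambda}\rho(\lambda)^{1/2}\pi(\lambda)\pi(y)\phi$. Then $M_fc\,(y) = \tau(y)^{1/2}\langle f, \psi_y\rangle$. By \eqref{moyal}, the functional $\langle \cdot, \psi_y\rangle$ on $H$ has squared norm at most $\int |V\psi_y|^2/\kappa$. We have $\pi(y)^*\pi(\lambda)\pi(y) = e^{2\pi i J\lambda \cdot y}\pi(\lambda)$ for a fixed orthogonal matrix $J$. Thus
$$\sum_k \|M_{e_k}c\|^2 \leq \iint \frac{\tau(y)}{\kappa(y+z)}\Big|\sum_\lambda \overline{c_\lambda}\rho(\lambda)^{1/2}\langle \pi(\lambda)\phi, \pi(z)\phi\rangle e^{2\pi i J\lambda\cdot y}\Big|^2 dy\,dz.$$
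For fixed $z$, apply \eqref{sieve} on cubes of side $\sqrt S$, where the weight is almost constant, and then use the first bound in \eqref{kernel}. Up to a factor which tends to $1$ as $S \to \infty$, the right side is at most
$$(1+\eps)\beta\sum_\lambda |c_\lambda|^2 \int \frac{\rho(\lambda)}{\rho(z)}e^{-\pi|z-\lambda|^2}dz.$$
The last integral also tends to $1$, uniformly in $\lambda$.
\end{proof}

\subsection{Subsampling}

There are too many possible patterns $\Gamma \cap Q$ for us to count them all. The next lemma lets us keep track of only a few points. Let $1 \leq s \leq \#(\Gamma \cap Q)$ and $m = s\lceil u^{1/4}\rceil$, so that $s,m \preceq 1$.

\begin{lemma}
\label{sample}
For large $u$ and every $\Gamma \in \mathcal{K}$ there are points $\lambda_1, \dots, \lambda_m \in \Gamma \cap Q$ and positive numbers $t_i \preceq 1$ with the following property. The operator $A_f : \C^m \to E$ with columns $t_i\rho(\lambda_i)^{1/2}U(\lambda_i)f$ satisfies
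\begin{equation}
\label{good}
\big|\,\|PA_f\|_2^2 - \|PM_f\|_2^2\,\big| \leq u^{-1/10}\|f\|_H^2
\end{equation}
for all $f \in H$, whenever $P$ is the identity or an orthogonal projection of rank at most $4ns$.
\end{lemma}

\begin{proof}
Write $D_\lambda = \rho(\lambda)^{1/2}U(\lambda)$. Let $p$ be the probability on $\Gamma \cap Q$ which is proportional to $\prod_j (1+|k_j|)^{-1}$ on the grid cube with index $k$. Then $1/p \preceq 1$. By \eqref{kernel},
$$\|D_\lambda\|^2 \leq \sup_y K(\lambda,y) \leq (\log u)^{n+1}p(\lambda),$$
and $\|D_\lambda\|_2^2 \leq 2\beta$ by Proposition \ref{trace}(c).

Choose the $\lambda_i$ independently with law $p$, and put $t_i^2 = 1/(mp(\lambda_i))$. Let $Y_i$ be either the operator $t_i^2D_{\lambda_i}^*D_{\lambda_i}$, or the map $X \mapsto t_i^2D_{\lambda_i}XD_{\lambda_i}^*$ between spaces of Hilbert--Schmidt operators. In both cases $\|Y_i\| \leq (\log u)^{n+1}/m$ and $\|Y_i\|_2 \preceq 1$. Symmetrization and \eqref{nck} give
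$$\EE\Big\|\sum_i (Y_i - \EE Y_i)\Big\| = O\big((\log u)^{n+2}m^{-1/2}\big).$$
Fix an outcome for which both norms obey a bound of this form. The first gives \eqref{good} for the identity. For the second, apply the map to $f \otimes \bar f$ and pair the result with $P$. Since $\|P\|_2 \leq \sqrt{4ns}$, the error is $O((\log u)^{n+2}u^{-1/8})\|f\|_H^2$.
\end{proof}

For each $\Gamma$, $u$ and $s$ we fix such a choice, and speak of the \textbf{sample points} and the \textbf{sample operator} of $\Gamma$.

\section{Counting Distributions of Given Rank}
\label{count}

\subsection{Rank at Finite Precision}

Let $\Gamma \in \mathcal{K}$ and $0<\|f\|_{M^\infty} \leq 1$. Consider the vectors
$$a_\lambda = \rho(\lambda)^{1/2}\,\tau^{1/2}\,V(\pi(\lambda)^*f) \in L^2(\R^n), \qquad \lambda \in \Gamma.$$
The restriction of $a_\lambda$ to $3I$ is $\rho(\lambda)^{1/2}U(\lambda)f$. The \textbf{volume} of a finite family of vectors is the square root of its Gram determinant. Let $v_k$ be the largest volume of $k$ of the $a_\lambda$, with $v_0=1$, and put
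$$\Phi(u) = \max_{k \geq 0}\,(\log v_k + ku).$$
These maxima exist because $\|a_\lambda\| = O(\rho(\lambda)^{1/2})$. Hadamard's inequality gives $\Phi(u) \leq \sum_\lambda (\log\|a_\lambda\|+u)_+ = O(u^{n+1})$, and $\Phi(u) \to \infty$ because $v_1>0$. It follows that
\begin{equation}
\label{doubling}
0 < \Phi(2u) \leq 2^{n+2}\Phi(u)
\end{equation}
for infinitely many powers $u$ of $2$.

\begin{definition}
A \textbf{configuration of type $(u,s,h)$} is a pair $(\Gamma,f)$ as above which satisfies \eqref{doubling}, together with \textbf{pivots} $\mu_1, \dots, \mu_s \in \Gamma$ such that the $a_{\mu_k}$ have volume $v_s$, where $\Phi(u) = \log v_s + su$ and $h = \lfloor \Phi(u)\rfloor$.
\end{definition}

We record three properties, valid for large $u$. First, $s \geq 1$ and $\Phi(2u) \geq \Phi(u)+su$, so
\begin{equation}
\label{su}
su \leq 2^{n+3}h.
\end{equation}
Second, adding a vector to the pivots multiplies the volume by at most $e^{-u}$, and exchanging a pivot does not increase it. So for each $\lambda \in \Gamma$, orthogonal projection gives
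\begin{equation}
\label{relation}
\Big\|a_\lambda - \sum_k c_ka_{\mu_k}\Big\| \leq e^{-u} \quad \text{with all } |c_k| \leq 1.
\end{equation}
Third, $v_s \geq e^{-u}v_{s-1}$, so each $a_{\mu_k}$ is at distance at least $e^{-u}$ from the span of the others. Hence the pivots lie in $Q$, and the singular values $\sigma_k$ of the matrix with columns $a_{\mu_k}$ satisfy
\begin{equation}
\label{singular}
\sigma_k \geq e^{-u}/\sqrt s, \qquad \sum_{k=1}^s \log(\sigma_ke^u) = \Phi(u).
\end{equation}

Put $\ell = \sqrt u$ and $\theta = e^{-\ell}$. The aim of this section is the following count.

\begin{proposition}
\label{entropy}
For large $u$, the configurations of type $(u,s,h)$ can be divided into at most
$$\exp\big(2(1+15\eps)\beta h + Csu\big)$$
classes, in each of which $\|f-f'\|_H \leq \theta^{-4}e^{-u}$ and $|\mu_k-\mu_k'| \leq e^{-u}$ for all $k$.
\end{proposition}

We will improve the precision by a factor $\theta$ at a time. At each stage the rank condition is linear, apart from an error of small rank. We treat this linear problem first.

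\subsection{The Linear Problem}

\begin{lemma}
\label{linear}
Let $A$ be the sample operator of some $\Gamma \in \mathcal{K}$. Let $W \subset E$ and $Z \subset \C^m$ be subspaces with $\dim W \leq (n+1)s$ and $\dim Z \leq k \leq s$, and put
$$L_f = (1-P_W)A_f(1-P_Z).$$
Let $\mathcal{F}$ be a subset of the unit ball of $M^\infty$ whose diameter in $H$ is at most $\delta$, where $\delta \geq e^{-u}$. Suppose that for each $f \in \mathcal{F}$ the operator $L_f$ is within $\theta^2\delta$, in $\|\cdot\|_2$, of an operator of rank at most $\Delta \leq 2ns$. Then, for large $u$, $\mathcal{F}$ can be divided into at most
$$\exp\Big(2\ell\big((1+15\eps)\beta k + Cs\big) + O(s+\Delta\ell\log u)\Big)$$
sets of diameter at most $\theta\delta$.
\end{lemma}

\begin{proof}
Consider the bounded quadratic form $\mathfrak{q}(f) = \|L_f\|_2^2 + \mathfrak{t}(f)^2$ on $H$, and let $H_0$ be its spectral subspace for $[0,\eps)$. We first bound $\dim H_0$. We have
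$$\|A_f\|_2^2 - \|L_f\|_2^2 \leq \|P_WA_f\|_2^2 + \|A_f\|_{(k)}^2.$$
Together with \eqref{good} and Proposition \ref{trace}(a), this shows that every $f \in H_0$ satisfies
\begin{equation}
\label{mass}
(1-5\eps)\|f\|_H^2 \leq \|P_WM_f\|_2^2 + \sqrt k\,\|M_fM_f^*\|_2.
\end{equation}
Let $e_1, \dots, e_\nu \in H_0$ be orthonormal, and let $f = \sum \xi_ie_i$ be a standard complex Gaussian vector. Then $\EE\|P_WM_f\|_2^2 \leq Cs$ by Proposition \ref{trace}(b). W.ick's formula and Proposition \ref{trace} give
$$\EE\|M_fM_f^*\|_2^2 = \operatorname{tr}\Big(\sum M_{e_i}M_{e_i}^*\Big)^2 + \operatorname{tr}\Big(\sum M_{e_i}^*M_{e_i}\Big)^2 \leq \beta'\nu,$$
where $\beta' = (1+\eps)((1+2\eps)\beta+C)$. Taking expectations in \eqref{mass},
$$(1-5\eps)\nu \leq Cs + \sqrt{k\beta'\nu} \leq Cs + \tfrac12(k\beta'+\nu).$$
Since $\eps \leq 1/100$, we conclude that $\dim H_0 \leq (1+15\eps)\beta k + Cs$.

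Divide $\mathcal{F}$ into at most $(41/\theta)^{2\dim H_0}$ sets whose projections to $H_0$ have diameter at most $\theta\delta/10$. Let $\mathcal{F}'$ be a subset of one of them, of diameter at most $\eta$, where $\eta \geq \theta\delta$. We claim that $\mathcal{F}'$ can be divided into $\exp(O(\Delta\log u))$ sets of diameter at most $\eta/2$. At most $2\ell$ applications of the claim finish the proof.

Regard $L$, $A$ and $M$ as linear maps from $H$ to Hilbert--Schmidt operators, with adjoints $L^\dagger$, $A^\dagger$ and $M^\dagger$. Let $\mathcal{Y} \subset H$ be the closed convex hull of the vectors $M^\dagger Y$ with $\operatorname{rank} Y \leq 2\Delta$ and $\|Y\|_2 \leq 2$. Its support function is $v \mapsto 2\|M_v\|_{(2\Delta)}$. For an orthonormal basis $(e_i)$ of $H$ we have $\sum\|M_{e_i}\|_2^2 \preceq 1$ by Proposition \ref{trace}(c). So by \eqref{nck} the Gaussian width of $\mathcal{Y}$ is at most
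$$2\sqrt{2\Delta}\ \EE\Big\|\sum \xi_iM_{e_i}\Big\| = O(\sqrt{\Delta\log u}).$$
By Sudakov's inequality, $\mathcal{Y}$ is covered by $\exp(O(\Delta\log u))$ sets of diameter $\eps/100$.

Fix $f_1 \in \mathcal{F}'$, and for $f \in \mathcal{F}'$ put $w = (f-f_1)/\eta$. Then $L_w$ is within $2\theta$ of an operator $Y = (1-P_W)Y(1-P_Z)$ with $\operatorname{rank} Y \leq 2\Delta$ and $\|Y\|_2 \leq 2$. Hence $L^\dagger L w$ is within $O(\theta)$ of $A^\dagger Y$. By \eqref{good},
$$|\langle A^\dagger Y, v\rangle| \leq 2\|A_v\|_{(2\Delta)} \leq 2\|M_v\|_{(2\Delta)} + 2u^{-1/20}\|v\|_H \qquad (v \in H).$$
The Hahn--Banach theorem now shows that $L^\dagger Lw$ is within $o(1)$ of a point of $\mathcal{Y}$. Sort the elements $f$ according to the covering set which contains this point.

If $f$ and $f'$ are sorted together, then $v = (f-f')/\eta$ satisfies $\|v\|_H \leq 1$ and $\|L_v\|_2^2 \leq \|L^\dagger Lv\|_H \leq \eps/50$. Also $\mathfrak{t}(v) \preceq e^{-2u}/\eta$, so $\mathfrak{t}(v)=o(1)$. Therefore
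$$\|v\|_H^2 \leq \|P_{H_0}v\|_H^2 + \mathfrak{q}(v)/\eps \leq \tfrac{1}{100}+\tfrac{1}{50}+o(1) \leq \tfrac14,$$
which proves the claim.
\end{proof}

\subsection{Linearization}

\begin{lemma}
\label{schur}
Let $B_*$ and $B$ map a finite dimensional Hilbert space to $E$, with $\|B-B_*\| \preceq \delta$. Let $\Pi$ project onto the right singular vectors of $B_*$ with singular values above $\theta^{-3}\delta$, and let $k_-$ be its rank. Suppose that $B$ has at most $k_+$ singular values above $\theta^3\delta$. If $W$ contains the range of $B_*$, then $(1-P_W)B(1-\Pi)$ is within $\tO(\theta^3\delta)$ of an operator of rank at most $k_+-k_-$.
\end{lemma}

\begin{proof}
Changing $B$ by at most $\theta^3\delta$, we may assume it has rank at most $k_+$. Split the domain using $\Pi$, and split $E$ using the range of $B_*\Pi$. Then $B_*$ is block diagonal, so the blocks of $B$ satisfy $\|B_{12}\|, \|B_{21}\| \preceq \delta$ and $\|B_{11}^{-1}\| \leq 2\theta^3/\delta$. The Schur complement $B_{22} - B_{21}B_{11}^{-1}B_{12}$ has rank at most $k_+-k_-$ and differs from $B_{22}$ by $\tO(\theta^3\delta)$. Finally, $(1-P_W)B(1-\Pi) = (1-P_W)B_{22}$.
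\end{proof}

\begin{proof}[Proof of Proposition \ref{entropy}]
\emph{Step 1: a first partition.} Each configuration has $s$ pivots $\mu_k$ and $m$ sample points $\lambda_i$. Divide the configurations into classes in which corresponding pivots agree to within $e^{-u}$ and corresponding sample points agree to within $\theta^4$. Since $m\ell = o(su)$, we need at most $\exp(Csu)$ classes.

Fix one class, and let $\bar\mu_k$ and $\bar\lambda_i$ be the points of one of its members. Let $B_f$ be the matrix with the $(n+1)s$ columns $\rho(\bar\mu_k)^{1/2}U_j(\bar\mu_k)f$, and let $B^0_f$ consist of the $s$ columns with $j=0$. Both are linear in $f$, with norm $\preceq \|f\|_H$. Write $U^{(i)}(z) = \rho(\bar\lambda_i)^{1/2}U(z)$.

The left side of \eqref{relation} equals $\|\tau^{1/2}VF\|_2$, where
$$F = \rho(\lambda)^{1/2}\pi(\lambda)^*f - \sum_k c_k\rho(\mu_k)^{1/2}\pi(\mu_k)^*f.$$
By the second bound in \eqref{bounds}, $\|U_j(0)F\| \preceq e^{-u}$ for every $j$. By the first, we may replace $\mu_k$ by $\bar\mu_k$ with an error of the same size. So each configuration in the class satisfies, at its own sample points,
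\begin{equation}
\label{extended}
U^{(i)}(\lambda_i)f = B^0_f\,\tO(1) + \tO(e^{-u}), \qquad \partial_jU^{(i)}(\lambda_i)f = B_f\,\tO(1) + \tO(e^{-u}).
\end{equation}

For integers $-4 \leq p \leq \ell$, let $k_p$ and $k^0_p$ count the singular values of $B_f$ and $B^0_f$ above $\theta^p$. Subdivide so that all these numbers are constant. This multiplies the number of classes by $\exp(O(\ell\log u))$. In each class the distributions $f$ form a set of diameter at most $\theta^{-1}$ in $H$.

Now let $-1 \leq p \leq \ell-4$ and $\delta = \theta^p$, so that $\theta^4\delta \geq e^{-u}$. Let $\mathcal{F}$ be a subclass of diameter at most $\delta$. In the next two steps we divide it into subclasses of diameter at most $\theta\delta$.

\medskip
\noindent\emph{Step 2: common sample points.} Fix a distribution $f_*$ occurring in $\mathcal{F}$, put $B_* = B_{f_*}$, and give $E$ the Hilbert norm
$$|v|_* = \|(B_*B_*^*+\delta^2)^{-1/2}v\| = \min\{(\|c\|^2+\|e\|^2)^{1/2} : v = B_*c+\delta e\}.$$
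Let $b_i(z) = U^{(i)}(z)f_*$. By \eqref{extended} and \eqref{bounds}, the sample points of every member of $\mathcal{F}$ satisfy $|\partial_jb_i(\lambda_i)|_* \preceq 1$.

The function $b_i$ extends holomorphically to $\C^n$, and has norm $e^{O(u)}$ on the unit polydisc about $\bar\lambda_i$. Indeed, a complex shift of bounded size turns the Gaussian $\overline{\pi(\bar\lambda_i)\pi(y)\phi}$ into another time-frequency shift of $\phi$, multiplied by a scalar of size $e^{O(u)}$. Hence the Taylor polynomial $P_i$ of $b_i$ of degree $u^2$ approximates $b_i$ and its first derivatives to within $e^{-u^2}$ on the ball of radius $\theta^4$ about $\bar\lambda_i$. The norm $|\cdot|_*$ magnifies this error by at most $e^u$.

So for a fixed exponent $c$, all the points $\lambda_i$ lie in the part of this ball where
$$u^{-c}\sum_j|\partial_jP_i(z)|_*^2 \leq 1.$$
The left side is a real polynomial of degree at most $2u^2$. After rescaling the ball, Donaldson's estimate divides this set into $\preceq 1$ pieces. Two points $z,z'$ of one piece are joined by a path of length $\preceq \theta^4$ along which $|\partial_jP_i|_* \preceq 1$, and so
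\begin{equation}
\label{sard}
|b_i(z)-b_i(z')|_* \preceq \theta^4.
\end{equation}
Sort $\mathcal{F}$ according to the pieces which contain the $m$ sample points. This gives $\exp(O(m\log u))$ subclasses.

Fix one of them, $\mathcal{F}'$. Choose a member $(\Gamma_1,f_1)$, with sample points $\lambda_i^1$ and sample operator $A$. For any member $(\Gamma,f)$ of $\mathcal{F}'$ we have
$$U^{(i)}(\lambda^1_i)f = U^{(i)}(\lambda_i)f + \big(b_i(\lambda^1_i)-b_i(\lambda_i)\big) + \big(U^{(i)}(\lambda^1_i)-U^{(i)}(\lambda_i)\big)(f-f_*).$$
The last term is $\tO(\theta^4\delta)$ by \eqref{bounds}. By \eqref{sard} the middle term is $B_*\tO(\theta^4)+\tO(\theta^4\delta)$, and here $B_*$ may be replaced by $B_f$. Using \eqref{extended} for the first term, and also for $f_1$, we find matrices $G_f$ and $G$ of norm $\preceq 1$ with
$$A_f = B_fG_f + \tO(\theta^4\delta), \qquad A_{f_1} = B^0_{f_1}G + \tO(\theta^4\delta).$$
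Pad $G$ with zero rows and put $Y_f = G_f-G$. Since $\|f-f_1\|_H \leq \delta$, we obtain
\begin{equation}
\label{common}
A_f = B^0_fG + B_fY_f + \tO(\theta^4\delta), \qquad \|Y_f\| \preceq 1, \qquad \|B_*Y_f\| \preceq \delta.
\end{equation}
The map $A$ and the matrix $G$ are the same for all members of $\mathcal{F}'$.

\medskip
\noindent\emph{Step 3: reduction to the linear problem.} Let $W$ be the range of $B_*$, so that $\|(1-P_W)B_f\| \preceq \delta$. Let $\Pi$ and $\Pi^0$ be the projections of Lemma \ref{schur} for $B_*$ and $B^0_{f_*}$. By \eqref{common}, $\|\Pi Y_f\| \preceq \theta^3$. Let $Z$ be the range of $(\Pi^0G)^*$, which has dimension at most $k^0_{p-3}$. Then $\Pi^0G(1-P_Z)=0$, and \eqref{common} gives
$$L_f = (1-P_W)\big[B^0_f(1-\Pi^0)G + B_f(1-\Pi)Y_f\big](1-P_Z) + \tO(\theta^3\delta).$$
By two applications of Lemma \ref{schur}, $L_f$ is within $\tO(\theta^3\delta)$ of an operator of rank at most
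$$\Delta_p = (k^0_{p+3}-k^0_{p-3}) + (k_{p+3}-k_{p-3}) \leq 2ns.$$
Since $m \preceq 1$, the error is at most $\theta^2\delta$ in $\|\cdot\|_2$. Thus Lemma \ref{linear} applies to $\mathcal{F}'$. Altogether $\mathcal{F}$ is divided into at most
\begin{equation}
\label{cost}
\exp\Big(2\ell\big((1+15\eps)\beta k^0_{p-3}+Cs\big) + O(m\log u + \Delta_p\ell\log u)\Big)
\end{equation}
subclasses of diameter at most $\theta\delta$.

\medskip
\noindent\emph{Step 4: summing over the scales.} Apply this for $p=-1,0,\dots,\lfloor\ell\rfloor-4$. The final diameter is at most $\theta^{-4}e^{-u}$. The numbers $\Delta_p$ telescope, so $\sum_p\Delta_p \leq 12ns$. Hence the error terms in \eqref{cost} add up to $O(su^{3/4}\log u) = o(su)$, and the terms $C\ell s$ add up to at most $Csu$.

It remains to add the main terms. A singular value $\sigma$ of $B^0_f$ contributes at most $(\log(\sigma e^u))_+$ to $\ell\sum_pk^0_{p-3}$. The matrix $B^0_f$ is obtained from the matrix in \eqref{singular} by restriction to $3I$ and a perturbation $\tO(e^{-u})$. So its $k$th singular value is $\preceq \sigma_k$, and \eqref{singular} gives
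$$\ell\sum_p k^0_{p-3} \leq \Phi(u)+O(s\log u) = h+o(su).$$
Multiplying the numbers \eqref{cost} by the count from Step 1 proves the proposition.
\end{proof}

\section{Generic Windows}
\label{generic}

\begin{proposition}
\label{dense}
There is $C_0 = C_0(d,\eps)$ such that, if $N \geq (1+15\eps)\beta+C_0$, the tuples which are total on every $\Gamma \in \mathcal{K}$ are dense in $\mathcal{S}(\R^d)^N$.
\end{proposition}

\begin{proof}
Let $(e_k)$ be an orthonormal basis of $L^2(\R^n)$, let the $\xi_k$ be independent standard complex Gaussians, and put
$$\gamma = \sum_k \xi_k\int \tau(y)^{1/2}e_k(y)\,\pi(y)\phi\,dy.$$
The topology of $\mathcal{S}(\R^d)$ is given by a sequence of Hilbert norms. In each of them, the squared norms of these integrals sum to $\int\tau(y)\|\pi(y)\phi\|^2dy<\infty$. So the series converges in $\mathcal{S}(\R^d)$ almost surely. For $F \in M^\infty$ the variables $\langle F,\gamma\rangle$ are jointly complex Gaussian, and their covariance is the Gram matrix of the vectors $\tau^{1/2}VF$. In particular $\EE|V\gamma(y)|^2 = O(\tau(y))$.

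Let $g^0_1, \dots, g^0_N$ be finite combinations of Hermite functions, let $t>0$, and put $g_i = g^0_i+t\gamma_i$, where the $\gamma_i$ are independent copies of $\gamma$. It suffices to show that this tuple is almost surely total on every $\Gamma \in \mathcal{K}$, since we may then let $t \to 0$ along a sequence. In the rest of the proof, $O(\cdot)$ and the threshold for $u$ may also depend on $t$ and $N$.

The random variable
$$\Theta^2 = \sum_i\int \frac{|Vg_i(y)|^2}{\tau(y)(1+|y|)^{n+1}}\,dy$$
has finite expectation. When $\Theta \leq u$, \eqref{moyal} and the Cauchy--Schwarz inequality give
\begin{equation}
\label{pairing}
|\langle F,g_i\rangle| \preceq \|U(0)F\| + e^{-2u}\|F\|_{M^\infty}.
\end{equation}

Fix a type $(u,s,h)$, and choose a representative $(\Gamma',f',\mu')$ in each class of Proposition \ref{entropy}. These choices do not depend on the windows. Suppose that $\Theta \leq u$, and that for some configuration $(\Gamma,f,\mu)$ in the class, $f$ is orthogonal to $\mathcal{G}(g_1, \dots, g_N,\Gamma)$. Apply \eqref{pairing} to
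$$F = \rho(\mu'_k)^{1/2}\pi(\mu'_k)^*f' - \rho(\mu_k)^{1/2}\pi(\mu_k)^*f.$$
Here $\|F\|_{M^\infty} \leq 2$, and $\|U(0)F\| \preceq \theta^{-4}e^{-u}$ by \eqref{bounds}. So for large $u$,
\begin{equation}
\label{event}
\rho(\mu'_k)^{1/2}|\langle f',\pi(\mu'_k)g_i\rangle| \leq \theta^{-5}e^{-u} \qquad (k \leq s, \ i \leq N).
\end{equation}

For fixed $i$, these $s$ weighted coefficients form a Gaussian vector in $\C^s$. Its density is at most $(\pi t^2)^{-s}v^{-2}$, where $v$ is the volume of the pivots of the representative. Since $\log v+su \geq h$, the event \eqref{event} has probability at most
$$\big((\theta^{-5}e^{-u}/t)^{2s}v^{-2}\big)^N \leq \exp(-2Nh+O(s\ell)).$$
The probability that it occurs for some class of this type is therefore at most
$$\exp\big(-2h(N-(1+15\eps)\beta) + Csu\big).$$
By \eqref{su} this is at most $e^{-u}$, provided that $C_0$ is large in terms of $d$ and $\eps$. For each $u$ there are $\preceq 1$ possible pairs $(s,h)$. By the Borel--Cantelli lemma, almost surely $\Theta<\infty$ and the events \eqref{event} occur for only finitely many $u$.

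Take such an outcome, and suppose the windows are not total on some $\Gamma \in \mathcal{K}$. Then a unit vector $f \in M^\infty$ is orthogonal to the Gabor system over $\Gamma$. By \eqref{doubling}, the pair $(\Gamma,f)$ gives a configuration for infinitely many $u$. So \eqref{event} occurs for infinitely many $u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to prove the theorem with $15\eps$ in place of $\eps$, for $\eps \leq 1/100$. Consider the countably many triples $(r,R,q)$ with $r$ rational and $N \geq (1+15\eps)R^n/q+C_0$. For each of them, the tuples which are total on every element of $\Omega(r,R,q)$ form an open subset of $\mathcal{S}(\R^d)^N$ by Lemma \ref{hull}. This subset is dense by Proposition \ref{dense}. By Baire's theorem, the intersection of these subsets is a dense $G_\delta$.

If $\L$ is uniformly discrete and $N>(1+15\eps)/D^-(\L)+C_0$, then $\L$ belongs to one of these hulls. By Lemma \ref{hull}, every tuple in the intersection generates a frame over $\L$.
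\end{proof}

\section{Concluding Remarks}

The windows in Theorem \ref{main} are generic, and the proof gives neither an explicit example nor numerical frame bounds. It would be interesting to find a concrete family which plays the role of the Hermite functions when $d \geq 2$.

We have not tried to optimize $C(d,\eps)$, and our argument says nothing about a single window. The factor $1+\eps$ is tied to the choice of weights. Increasing $a$ moves the constant in Proposition \ref{trace}(c) towards the dimension $\beta$, but it enlarges the constant in (b). By analogy with vector bundles, one may ask whether $N>1/D^-(\L)+C(d)$ already suffices, and what the least such $C(d)$ would be.

\end{document}
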